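\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\MLS}{\operatorname{MLS}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof that marked length spectrum semi-rigidity fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gogolev and Marshall Reber showed that a negatively curved metric on a closed orientable surface can be perturbed so that its marked length spectrum grows by a definite factor, although no diffeomorphism shrinks the new metric to the old one. We give a short proof, using a shortest trivalent graph, which applies to every closed manifold with non-abelian fundamental group.
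\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

Let $(M,g)$ be a closed, connected Riemannian manifold, and write $\ell_g$ for length. The \emph{marked length spectrum} $\MLS_g$ assigns to each non-trivial free homotopy class the least length of a loop in that class. In negative curvature, this is the length of the only closed geodesic in the class.

Burns and Katok \cite{BK} conjectured that $\MLS_g$ determines a negatively curved metric up to isometry. Croke \cite{croke} and Otal \cite{otal} proved this for surfaces, and Guillarmou and Lefeuvre \cite{GL} proved it for nearby metrics in any dimension. An inequality between spectra also has geometric consequences. For negatively curved surfaces, $\MLS_g \leq \MLS_{g'}$ implies that $g'$ has at least as much area as $g$ \cite{CD}; see \cite{CS} for a recent extension.

One may ask whether this inequality must come from a \emph{shrinking diffeomorphism} $f : (M,g') \to (M,g)$, meaning one with $\|Df(v)\|_g \leq \|v\|_{g'}$ for all $v \in TM$. The question is natural in view of Thurston's theorem \cite{thurston} that, between two hyperbolic metrics on a closed surface, the best Lipschitz constant of a map homotopic to the identity equals the supremum of the ratios of lengths of closed geodesics. Gogolev and Marshall Reber \cite[Theorem 1]{GMR} gave a negative answer near every negatively curved metric on a closed orientable surface. Dai and Knieper \cite{DK} study Thurston's equality in variable curvature, and also discuss examples where it fails. The purpose of this note is to give a simple proof of the theorem of Gogolev and Marshall Reber, in the following form.

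\begin{theorem} \label{thm:main}
Let $(M,g)$ be a closed, connected Riemannian manifold with non-abelian fundamental group. Every $C^\infty$ neighborhood of $g$ contains a metric $g'$, conformal to $g$, such that for some $\epsilon > 0$:
\begin{enumerate}[(a)]
\item $\MLS_{g'} > (1+\epsilon)\MLS_g$;
\item every Lipschitz map $f : (M,g') \to (M,g)$ which is injective on $\pi_1$ has Lipschitz constant $\Lip(f) > 1+\epsilon$.
\end{enumerate}
In particular, there is no shrinking diffeomorphism $f : (M,g') \to (M,g)$.
\end{theorem}

\begin{rem} Two comments on the scope of the statement are in order.
\begin{enumerate}
\item A closed orientable surface of negative curvature has genus at least two, so its fundamental group is non-abelian. Metrics close enough to $g$ are then negatively curved as well. Thus Theorem~\ref{thm:main} contains \cite[Theorem 1]{GMR}. As there, $f$ need not be homotopic to the identity.
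\item By Preissmann's theorem \cite[Chapter 12]{doCarmo}, closed negatively curved manifolds of any dimension $n \geq 2$ have non-abelian fundamental group, so the theorem applies to all of them. Part (b) also excludes $1$-Lipschitz homeomorphisms and homotopy equivalences.
\end{enumerate}
\end{rem}

Here is the idea. Let $\Gamma \subset M$ be a shortest graph carrying a non-abelian subgroup of $\pi_1(M)$. Its edges meet in threes at angles of $120^\circ$, so no geodesic of any metric can follow it through a vertex. Enlarge $g$ slightly everywhere except on $\Gamma$. Every closed geodesic spends a definite fraction of its time away from $\Gamma$, so the spectrum grows by a definite factor. Now scale the whole metric down by a smaller factor. The spectrum is still larger than that of $g$, but $\Gamma$ has become shorter. A shrinking diffeomorphism would send it to a graph that is shorter than the shortest one.

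The plan of shortening a piece of a shortest configuration, while expanding the metric away from it, comes from \cite{GMR}. There the configuration is a figure-eight geodesic. Since it is itself a closed geodesic, the contraction of one loop has to be balanced against the expansion of the other, and the geodesics passing nearby have to be followed case by case. A graph with corners makes both steps unnecessary. Shortest graphs of this kind are well known: Lemma~\ref{lem:network} adapts White's argument for carrier graphs in hyperbolic $3$-manifolds \cite[Lemmas 2.2 and 2.4]{white}, which rests on the classical $120^\circ$ rule for Steiner trees. Branching graphs also appear as obstacles to contraction in the work of Gu\'eritaud and Kassel \cite[Sections 9 and 10]{GK} on equivariant maps of hyperbolic space with Lipschitz constant less than one.

Section~\ref{sec:preliminaries} produces the graph. Section~\ref{sec:outline} reduces the theorem to two properties of $g'$, and Section~\ref{sec:construction} gives a formula for a metric having them.

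\section{Preliminaries} \label{sec:preliminaries}

From now on, $(M,g)$ is as in Theorem~\ref{thm:main}. Besides the Arzel\`a--Ascoli theorem and the first variation formula, we use two textbook facts. For any metric on $M$, each non-trivial free homotopy class contains a shortest loop, which is a closed geodesic \cite[Chapter 12]{doCarmo}. Each closed subset of $M$ is the zero set of a smooth function $M \to [0,1]$ \cite[Theorem 2.29]{lee}.

Graphs are finite and connected, and may have loops and multiple edges. A \emph{network} is a continuous map $u : G \to M$ from a graph, Lipschitz on each edge, such that $u_*\pi_1(G)$ is non-abelian. Its length $\ell_g(u)$ is the sum of the lengths of its restrictions to the edges. Networks exist, since we can take two non-commuting loops with a common base point.

\begin{lemma} \label{lem:network}
There is a network $u : G \to M$ of least $g$-length which is an embedding, has geodesic edges, and has exactly three half-edges at every vertex, meeting at angles of $120^\circ$.
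\end{lemma}

\begin{proof}
\emph{Step 1: a minimizer exists.} In any network, the edges outside a spanning tree give generators of $\pi_1(G)$, and some two of these generators have non-commuting images. Delete all other edges outside the tree. Then repeatedly remove edges ending at a vertex of valence one, and merge the two edges at each vertex of valence two. The result is a network of no greater length. Its graph has Euler characteristic $V - E = -1$ and satisfies $2E \geq 3V$, so it has at most three edges.

There is therefore a minimizing sequence of networks defined on a single graph. Parameterize their edges with constant speed. By Arzel\`a--Ascoli, a subsequence converges uniformly to a Lipschitz map. The limit is a network because uniformly close maps are homotopic, and it is a minimizer because length is lower semicontinuous.

Among all minimizers, choose $u : G \to M$ with the fewest edges. Then $u$ is constant on no edge, since such an edge could be contracted, and every vertex has valence at least three, since otherwise we could remove or merge edges as above. Each edge is locally length minimizing, so we may parameterize it as a geodesic.

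\emph{Step 2: all angles are at least $120^\circ$.} Fix $x \in u(G)$. The set $u^{-1}(x)$ is finite, since the edges are non-constant geodesic segments. Let $v_1, \dots, v_k \in T_xM$ be the unit tangent vectors of all the branches of $u$ issuing from points of $u^{-1}(x)$, one for each branch. An interior point of an edge contributes two vectors, and a vertex contributes at least three.

Glue the points of $u^{-1}(x)$ into a single vertex. This preserves the length and can only enlarge the image of $\pi_1$, so we still have a minimizer. Given $i \neq j$, take short initial segments $[x,y_i]$ and $[x,y_j]$ of the corresponding branches. For a unit vector $w \in T_xM$ and small $s > 0$, replace these two segments by the three short geodesics joining a new vertex $\exp_x(sw)$ to $x$, $y_i$ and $y_j$. The result is a network, because letting $s \to 0$ deforms it to the previous one by collapsing the new edge. By the first variation formula, the length has changed by
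\[ s\bigl(1 - \langle v_i + v_j, w \rangle\bigr) + o(s). \]
Minimality gives $\langle v_i + v_j, w \rangle \leq 1$ for every unit vector $w$. Hence $\|v_i + v_j\| \leq 1$, that is, $\langle v_i, v_j \rangle \leq -1/2$.

\emph{Step 3: counting branches.} By Step 2,
\[ 0 \leq \|v_1 + \dots + v_k\|^2 \leq k - \frac{k(k-1)}{2} = \frac{k(3-k)}{2}. \]
So $k \leq 3$, and if $k = 3$ then $\langle v_i, v_j \rangle = -1/2$ for all $i \neq j$. Each point of $u^{-1}(x)$ contributes at least two vectors, so there is only one such point. Thus $u$ is injective, and hence an embedding. If that point is a vertex, then $k = 3$ and the angles are $120^\circ$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

Fix the network $u : G \to M$ given by Lemma~\ref{lem:network}, and put $\Gamma := u(G)$ and $L := \ell_g(u) > 0$.

\subsection{Outline of the Proof} \label{sec:outline}

In Section~\ref{sec:construction} we find conformal metrics $g'$, arbitrarily $C^\infty$-close to $g$, each of which satisfies the following for some $\epsilon \in (0,1/2)$:
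\begin{enumerate}
\item \label{item:short} $\ell_{g'}(u) = (1-\epsilon)L$,
\item \label{item:long} $\MLS_{g'} > (1+\epsilon)\MLS_g$.
\end{enumerate}
These two properties are all that is needed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is property \eqref{item:long}. For part (b), let $f : (M,g') \to (M,g)$ be Lipschitz and injective on $\pi_1$. Then $f \circ u$ is a network, so the minimality of $u$ and property \eqref{item:short} give
\[ L \leq \ell_g(f \circ u) \leq \Lip(f)\,\ell_{g'}(u) = \Lip(f)\,(1-\epsilon)L. \]
Hence $\Lip(f) \geq (1-\epsilon)^{-1} > 1+\epsilon$. A shrinking diffeomorphism would be injective on $\pi_1$ and $1$-Lipschitz, so none exists.
\end{proof}

\subsection{Construction of the Metrics} \label{sec:construction}

Fix a smooth function $\psi : M \to [0,1]$ whose zero set is exactly $\Gamma$. For $t \in (0,1)$, let
\[ h := (1 - t\psi)^{-2} g. \]
This metric equals $g$ at the points of $\Gamma$ and is strictly larger everywhere else.

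\begin{claim} \label{claim:exit}
No unit speed $h$-geodesic $\gamma : [0,L] \to M$ is contained in $\Gamma$.
\end{claim}

\begin{proof}
Suppose that $\gamma$ is contained in $\Gamma$. In $g$-normal coordinates centered at a vertex, $\Gamma$ consists locally of three rays from the origin, no two of them opposite. If $\gamma$ were at this vertex at a time $s \in (0,L)$, then both $\dot\gamma(s)$ and $-\dot\gamma(s)$ would point along these rays, which is impossible. So $\gamma|_{(0,L)}$ stays in the interior of one edge, and it moves monotonically along that edge because its velocity never vanishes. The edge therefore has length at least $L$. But $\Gamma$ has more than one edge, and its total length is $L$.
\end{proof}

The next step is a standard averaging argument along the geodesic flow.

\begin{claim} \label{claim:average}
There is a $c \in (0,t]$ such that $\MLS_g \leq (1-c)\MLS_h$.
\end{claim}

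\begin{proof}
For an $h$-unit vector $v$, let $\gamma_v$ be the $h$-geodesic with initial velocity $v$, and set
\[ A(v) := \frac{1}{L}\int_0^L t\psi(\gamma_v(r))\,dr. \]
The function $A$ is continuous on the compact unit tangent bundle of $h$, and it is positive by Claim~\ref{claim:exit}. So it has a minimum $c \in (0,t]$.

Given a non-trivial free homotopy class $\sigma$, let $\gamma : \mathbb{R}/T\mathbb{Z} \to M$ be a unit speed closed $h$-geodesic in $\sigma$ with $T = \MLS_h(\sigma)$. By Fubini's theorem and periodicity,
\[ cT \leq \int_0^T A(\dot\gamma(s))\,ds = \frac{1}{L}\int_0^L\!\!\int_0^T t\psi(\gamma(s+r))\,ds\,dr = \int_0^T t\psi(\gamma(s))\,ds. \]
Since $\|\dot\gamma\|_g = 1 - t\psi(\gamma)$, we conclude that
\[ \MLS_g(\sigma) \leq \ell_g(\gamma) = T - \int_0^T t\psi(\gamma(s))\,ds \leq (1-c)T. \qedhere \]
\end{proof}

Finally, set $\epsilon := c/2$ and
\[ g' := (1-\epsilon)^2 h = \left(\frac{1-\epsilon}{1-t\psi}\right)^{2} g. \]
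Property \eqref{item:short} holds because $\psi$ vanishes on $\Gamma$. Property \eqref{item:long} follows from Claim~\ref{claim:average}:
\[ \MLS_{g'} = (1-\epsilon)\MLS_h \geq \frac{1-\epsilon}{1-2\epsilon}\,\MLS_g > (1+\epsilon)\MLS_g. \]
Since $\psi$ is fixed and $0 < \epsilon \leq t/2$, the metrics $g'$ converge to $g$ in the $C^\infty$ topology as $t \to 0$. This completes the construction, and with it the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BK}
K.~Burns and A.~Katok, \emph{Manifolds with non-positive curvature}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 307--317.

\bibitem{CS}
M.~Cossarini and S.~Sabourau, \emph{Marked length spectrum and area of surfaces with Anosov geodesic flow}, preprint (2026), arXiv:2610.32489.

\bibitem{croke}
C.~Croke, \emph{Rigidity for surfaces of non-positive curvature}, Comment. Math. Helv. \textbf{65} (1990), 150--169.

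\bibitem{CD}
C.~Croke and N.~Dairbekov, \emph{Lengths and volumes in Riemannian manifolds}, Duke Math. J. \textbf{125} (2004), 1--14.

\bibitem{DK}
X.~Dai and G.~Knieper, \emph{Maximal stretch and Lipschitz maps on Riemannian manifolds of negative curvature}, preprint (2025), arXiv:2507.02617.

\bibitem{doCarmo}
M.~do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, Boston, 1992.

\bibitem{GMR}
A.~Gogolev and J.~Marshall Reber, \emph{A counterexample to marked length spectrum semi-rigidity}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/853.

\bibitem{GK}
F.~Gu\'eritaud and F.~Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. \textbf{21} (2017), 693--840.

\bibitem{GL}
C.~Guillarmou and T.~Lefeuvre, \emph{The marked length spectrum of Anosov manifolds}, Ann. of Math. (2) \textbf{190} (2019), 321--344.

\bibitem{lee}
J.~M.~Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed., Graduate Texts in Mathematics 218, Springer, New York, 2013.

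\bibitem{otal}
J.-P.~Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. (2) \textbf{131} (1990), 151--162.

\bibitem{thurston}
W.~P.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, preprint, arXiv:math/9801039.

\bibitem{white}
M.~E.~White, \emph{Injectivity radius and fundamental groups of hyperbolic $3$-manifolds}, Comm. Anal. Geom. \textbf{10} (2002), 377--395; arXiv:math/0104191.

\end{thebibliography}

\end{document}
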